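# Black Hole Entropy and Special Geometry for Arbitrary Local Supergravity Actions

Claude

*Autonomous unpublished manuscript*

## Abstract

In four-dimensional $\mathcal N=2$ supergravity with Weyl-squared couplings, the stabilization equations and the entropy of BPS black holes are governed by one holomorphic function. We prove that this holds for every local supersymmetric action with abelian gauge fields and neutral matter. The action may contain any number of derivatives, and neither an off-shell formulation nor a list of invariants is needed. The only input from the black hole is its near-horizon superalgebra $\mathfrak{psu}(1,1|2)$.

With more supersymmetry the result determines the entropy to all orders in the derivative expansion, provided the BPS horizons persist. For $\mathcal N=4$ only the four-derivative terms contribute, through one harmonic function of the axion-dilaton. For $\mathcal N=8$ the two-derivative entropy is exact up to a constant. No duality symmetry is assumed for the corrections. We also show that the S-duality invariant, non-holomorphic entropy formula cannot come from any local supersymmetric action of this kind.

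## 1 Introduction and Overview

### 1.1 Introduction

The comparison of black hole entropy with state counting in string theory is sensitive to higher derivative terms. The main result of Mohaupt's review [1], obtained with Cardoso and de Wit [2], concerns $\mathcal N=2$ actions given by a chiral density $F(X,\widehat A)$, where $\widehat A$ is the lowest component of the squared Weyl multiplet. In rescaled variables the stabilization equations and the Wald entropy are

$$Y^I-\bar Y^I=ip^I,\qquad F_I(Y,\Upsilon)-\bar F_I(\bar Y,\bar\Upsilon)=iq_I,\tag{1.1}$$

$$\mathcal S=\pi\left[\,|Z|^2+4\,\mathrm{Im}(\Upsilon F_\Upsilon)\right],\qquad |Z|^2=p^IF_I-q_IY^I,\qquad \Upsilon=-64 .\tag{1.2}$$

For these actions (1.1) was derived from supersymmetry in [3]. The entropy agrees with the M5-brane count of [4], and it is a Legendre transform of $\mathrm{Im}\,F$ [5].

A string effective action contains many other terms, and these have been treated one class at a time. Full superspace integrals built from kinetic multiplets do not contribute to the entropy [6]. The same holds for kinetic multiplets of logarithms [7], and the result of [6] extends to the localized path integral [8]. Recently, equivariant localization has been used to evaluate chiral densities on general supersymmetric backgrounds [9] and on the finite temperature saddles of the index [10].

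All of these works use the off-shell $\mathcal N=2$ calculus and an explicit form of the invariant. They do not cover a general action whose supersymmetry closes only on shell. This is the usual situation for hypermultiplets and for $\mathcal N=4,8$ supergravity.

For $\mathcal N=4$, the Gauss–Bonnet term alone reproduces the known BPS entropy [11]. Anomaly arguments control the higher terms when the horizon lifts to $AdS_3$ [12]. A family of $\mathcal N=4$ invariants was recently constructed in [13], where the black hole entropy is named as a future application.

In this paper we derive (1.1) and (1.2) without using the form of the action. The result is an exact differential equation for the entropy: *the Hessian of $\mathcal S/\pi$ with respect to the charges is a symplectic matrix.* This property is known at the two-derivative level [14]. For chiral densities it follows from the description of the entropy by a Hesse potential [15]. We show that it follows from locality and the near-horizon superalgebra alone.

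### 1.2 Overview

Section 2 specifies the theories and the horizons. In section 3 we associate a three-cocycle of $\mathfrak{psu}(1,1|2)$ with any two deformations of a horizon. Its restrictions to $\mathfrak{sl}(2,\mathbb R)$ and $\mathfrak{su}(2)$ can be computed from the fluxes. Supersymmetry relates the two restrictions, and this relation is equivalent to the existence of a holomorphic function $F$.

In section 4 we apply the result to theories with $\mathcal N=2,4,8$ supersymmetry. Section 5 lists the results and their limitations. Two short calculations are given in the appendices.

## 2 Local Supergravity and BPS Horizons

In this section we state our assumptions and recall the standard expression for the entropy of an extremal horizon.

### 2.1 The Class of Theories

We consider four-dimensional theories with the following two properties.

**(A)** The fields are a vielbein, $m$ abelian gauge fields $W^I$, and finitely many neutral tensor and spinor fields. The bosonic part $L$ of the Lagrangian is a four-form. It is built covariantly from the metric, the Riemann tensor, the field strengths $\mathcal F^I=dW^I$, the other bosons, and finitely many covariant derivatives.

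**(B)** The gauge symmetries are diffeomorphisms, local Lorentz transformations, $U(1)^m$, and $\mathcal N\ge2$ local supersymmetries, with no relations among them. They are described by a local solution of the Batalin–Vilkovisky (BV) master equation [16]. This solution is even in the spinorial variables, namely the fermions, the supersymmetry ghosts and their antifields. When these vanish it reduces to the standard BV action of $L$.

Property (B) is the usual formulation of local supersymmetry with manifest bosonic gauge invariance. It puts no condition on the form of the supersymmetry transformations, and the algebra may be open. Symmetries that can be fixed algebraically, such as the conformal symmetries or local $SU(8)$, are understood to be fixed. Two-form potentials are dualized to scalars.

We also allow formal power series in a parameter $\alpha$, with finitely many derivatives at each order. All statements then hold order by order.

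### 2.2 BPS Horizons

A *Killing parameter* of a solution is a gauge parameter that leaves it invariant. The Killing parameters form a Lie superalgebra under the bracket of the gauge algebra [17].

A *family of BPS horizons* is a family of bosonic solutions, depending smoothly on a point $t$ of a manifold $B$, with two properties.

1. The metric is $v_1\,ds^2_{AdS_2}+v_2\,ds^2_{S^2}$, where both factors have unit radius. The field strengths and the other tensor fields are invariant under $\mathfrak g_0=\mathfrak{sl}(2,\mathbb R)\oplus\mathfrak{su}(2)$.
2. There are Killing parameters $\kappa_a(t)$, smooth in $t$, which close into $\mathfrak g=\mathfrak{psu}(1,1|2)$ with fixed structure constants. The even ones are the Killing vectors of $\mathfrak g_0$, together with their compensating Lorentz and $U(1)^m$ transformations.

We use fixed coordinates and constant rescalings of fixed frames on the two factors. The Killing vectors and their Lorentz parameters are then independent of $t$. We do not assume $v_1=v_2$.

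This definition expresses the supersymmetry enhancement at the horizon on which [1] is based. Closure is required for the $U(1)^m$ parameters as well, so there are no central terms. For the configurations of [1] this is automatic. A central term would be a triplet of $SU(2)_R$, whereas the gauge parameter in the commutator of two supersymmetries is a singlet.

### 2.3 Charges and Entropy

Let $\psi$ denote all bosons other than $W^I$, including the vielbein. Treating $\mathcal F^I$ as an independent two-form, we write

$$-8\pi\,\delta L=E\,\delta\psi+\mathcal G_I\,\delta\mathcal F^I+d\theta .\tag{2.1}$$

Wedge products are implicit. The three-form $\theta$ can be chosen as a covariant expression in the metric, $\mathcal F^I$, the other tensor fields and their variations [18]. The field equations are $E=0$ and $d\mathcal G_I=0$.

Let $\epsilon_A$ and $\epsilon_S$ be the volume forms of unit $AdS_2$ and unit $S^2$. On a horizon,

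$$\mathcal F^I=\phi^I\epsilon_A+p^I\epsilon_S,\qquad \mathcal G_I=\chi_I\epsilon_A+q_I\epsilon_S,\qquad -8\pi L=\ell\,\epsilon_A\epsilon_S .\tag{2.2}$$

Sen showed that the Wald entropy of such a solution is [19]

$$\mathcal S=\pi\,(\ell-q_I\phi^I).\tag{2.3}$$

There is no invariant three-form on $AdS_2\times S^2$, so $\theta$ vanishes for variations along the family. Then (2.1) gives $\delta\ell=q_I\delta\phi^I+\chi_I\delta p^I$, and hence

$$\delta\mathcal S=\pi\,(\chi_I\,\delta p^I-\phi^I\delta q_I).\tag{2.4}$$

From now on $\delta$ denotes the exterior derivative on field space, or on $B$. Applying it to (2.4) gives

$$\delta\chi_I\,\delta p^I+\delta q_I\,\delta\phi^I=0 .\tag{2.5}$$

Supersymmetry has not been used so far.

## 3 The Model-Independent Entropy Formula

We now show that supersymmetry adds a second relation to (2.5). The two relations will be the imaginary and real parts of one holomorphic equation.

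### 3.1 A Three-Cocycle of the Horizon Algebra

Let $\Phi$ denote all fields and ghosts, $\Phi^*$ their antifields, and $s$ the BV differential. The operators $s$, $d$ and $\delta$ are odd and anticommute. The parity of a form is the sum of its Grassmann parity and its two form degrees. We work in a coordinate patch.

We need the algebraic Poincaré lemma [16, 20] in the following version.

> A $d$-closed local form of positive $\delta$-degree and space-time degree $k<4$ is $d$ of a local form if $k>0$. It vanishes if $k=0$.

The homotopy that proves this acts only on the variations. The lemma therefore remains true if some of the variables are not varied.

The BV symplectic form $\omega_4=\delta\Phi^*\delta\Phi$ is a space-time four-form of ghost number $-1$. Since $s$ is Hamiltonian, $s\omega_4$ is $d$-exact. Repeated use of the lemma gives local $k$-forms $\omega_k$, of $\delta$-degree two and ghost number $3-k$, such that

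$$(s+d)(\omega_4+\omega_3+\omega_2+\omega_1+\omega_0)=0 .\tag{3.1}$$

This descent is standard [21]. Its last equation is $s\omega_0=0$.

The form $\omega_0$ is determined by $\omega_4$ up to an $s$-exact term. To see this, take the difference of two solutions of (3.1). Its highest component is $d$-closed and has degree below four, so it can be removed by subtracting an $(s+d)$-exact term. After repeating this step, a $d$-closed zero-form is left, and it vanishes.

We now evaluate $\omega_0$ on a family of BPS horizons. Let $C^\bullet(\mathfrak g)$ be the Chevalley–Eilenberg complex of $\mathfrak g$. It is generated by anticommuting variables $c$ for the even generators and commuting variables $\gamma$ for the odd ones. We substitute

- the solution for the fields,
- the Killing parameters, contracted with $(c,\gamma)$, for the ghosts,
- zero for the antifields.

Under this substitution $s$ becomes the differential of $C^\bullet(\mathfrak g)$, which we also call $s$. This is checked on the three kinds of variables.

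For a field, the antifield-free part of its $s$-variation is a gauge transformation, which vanishes for Killing parameters. For a ghost, the antifield-free part is the bracket of the gauge algebra, which reproduces the structure constants of $\mathfrak g$. For an antifield, the variation consists of field equations and terms containing antifields, so it vanishes.

The structure constants do not depend on $t$, so the same is true for the variations $\delta\Phi$ and $\delta\Phi^*$. Evaluating $\omega_0$ at a fixed space-time point $x$ therefore gives

$$w\in\Omega^2(B)\otimes C^3(\mathfrak g),\qquad sw=0 .\tag{3.2}$$

### 3.2 The Bosonic Part of the Cocycle

We do not know $w$ explicitly, but we can compute its restriction to $\gamma=0$.

Let $\xi$, $\lambda$ and $C^I$ be the ghosts of diffeomorphisms, Lorentz transformations and $U(1)^m$. Set all spinorial variables and their variations to zero, and impose $\delta\xi=\delta\lambda=0$. By (B) these conditions are preserved by $s$. They hold on our family when $\gamma=0$. What remains of the symplectic form is

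$$\omega_4=\delta\psi^*\delta\psi+\delta W^*_I\,\delta W^I+\delta C^*_I\,\delta C^I ,\tag{3.3}$$

where $W_I^*$ is a three-form and $\psi^*$, $C_I^*$ are four-forms. The uniqueness argument of section 3.1 applies to this reduced complex. We may thus use any solution of (3.1) that starts with (3.3).

On covariant, Lorentz invariant expressions $s$ acts as $s_0+\mathcal L_\xi$. Here $\mathcal L_\xi$ is the Lie derivative, $s_0\psi=s_0C^I=0$, and

$$s_0W^I=-dC^I,\quad s_0\psi^*=-E,\quad s_0W_I^*=-d\mathcal G_I,\quad s_0C^*_I=-dW^*_I .$$

We normalize the antifields with respect to the Lagrangian $-8\pi L$. The combinations

$$\mathbb A^I=W^I+C^I,\qquad \mathbb G_I=\mathcal G_I+W^*_I+C^*_I$$

satisfy $(s_0+d)\mathbb A^I=\mathcal F^I$ and $(s_0+d)\mathbb G_I=0$. Define

$$\Omega=\delta\mathbb G_I\,\delta\mathbb A^I+\delta\psi^*\delta\psi-\delta\theta .\tag{3.4}$$

Its four-form part is (3.3). Moreover

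$$(s_0+d)\,\Omega=\delta\mathcal G_I\,\delta\mathcal F^I+\delta E\,\delta\psi-d\,\delta\theta=0,$$

where the last equality is $\delta$ applied to (2.1).

Let $\iota$ denote contraction with $\xi$. For covariant, Lorentz invariant expressions, appendix A gives

$$(s+d)\,e^{\iota}=e^{\iota}(s_0+d).\tag{3.5}$$

Hence $e^\iota\Omega$ solves (3.1) and starts with (3.3).

We evaluate its zero-form part on the family. The antifields vanish, and $\delta\theta$ vanishes because it is an invariant three-form. Thus

$$w|_{\gamma=0}=\delta\!\left(\tfrac12\iota^2\mathcal G_I\right)\,\delta\!\left(C^I+\iota W^I\right)+s(\cdots).\tag{3.6}$$

It remains to identify the two factors. At $x$ choose a basis of Killing vectors of $S^2$ consisting of two orthonormal transvections and the rotation about $x$. The commutator of the transvections is plus or minus the rotation, because the radius is one. The same holds for $AdS_2$, with the boost about $x$ in place of the rotation. Therefore

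$$\tfrac12\iota^2\epsilon_A=sa,\qquad \tfrac12\iota^2\epsilon_S=sb,\tag{3.7}$$

where $a$ and $b$ are, up to sign, the boost and rotation components of $c$. Both are independent of $t$.

Applying (3.5) to $\mathbb A^I$ and taking the zero-form part gives

$$s(C^I+\iota W^I)=\tfrac12\iota^2\mathcal F^I=s(\phi^Ia+p^Ib).$$

Since $\mathfrak g_0$ is semisimple, $s$ is injective on its one-cochains. Hence $C^I+\iota W^I=\phi^Ia+p^Ib$, and (3.6) becomes

$$w|_{\gamma=0}=\delta\chi_I\delta\phi^I\,(sa)\,a+\delta q_I\delta p^I\,(sb)\,b+\delta\chi_I\delta p^I\,(sa)\,b+\delta q_I\delta\phi^I\,(sb)\,a+s(\cdots).\tag{3.8}$$

The action enters this expression only through the values of $\chi_I$ and $q_I$.

### 3.3 The Consequence of Supersymmetry

We complexify $\mathfrak g$ to $\mathfrak{psl}(2|2)$ and write $c=(c_1,c_2)$ as a pair of traceless $2\times2$ matrices. For one factor,

$$c=\begin{pmatrix}u/2&y\\ z&-u/2\end{pmatrix},\qquad sc=-c^2,\qquad su=-2yz,\qquad (su)\,u=-\tfrac23\,\mathrm{tr}\,c^3 .$$

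In the adjoint representation the boost has eigenvalues $0,\pm1$ and the rotation has eigenvalues $0,\pm i$. After a conjugation we thus have $a=\pm u_1$ and $b=\pm iu_2$, so that

$$(sa)\,a=-\tfrac23\,\mathrm{tr}\,c_1^3,\qquad (sb)\,b=+\tfrac23\,\mathrm{tr}\,c_2^3 .\tag{3.9}$$

Now average $w$ over the group $SU(2)\times SU(2)$ of automorphisms of $\mathfrak{psl}(2|2)$. Averaging commutes with $s$ and with setting $\gamma=0$. It removes the two mixed terms of (3.8), since each is an adjoint of both factors. It also removes the exact term, since $\mathfrak g_0$ has no invariant two-cochain. We obtain an invariant cocycle $\bar w$ with

$$\bar w|_{\gamma=0}=-\tfrac23\left(\delta\chi_I\delta\phi^I\;\mathrm{tr}\,c_1^3-\delta q_I\delta p^I\;\mathrm{tr}\,c_2^3\right).$$

In appendix B we show that an invariant three-cocycle of $\mathfrak{psl}(2|2)$ restricts to a multiple of $\mathrm{tr}\,c_1^3-\mathrm{tr}\,c_2^3$. Therefore, on every family of BPS horizons,

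$$\boxed{\;\delta\chi_I\,\delta\phi^I=\delta q_I\,\delta p^I\;}\tag{3.10}$$

This is the central result. The relation between the two coefficients is analogous to the relation between the Virasoro and $SU(2)$ levels used for $AdS_3$ in [12].

### 3.4 The Stabilization Equations and the Entropy

We define the horizon periods

$$Y^I=\tfrac12(\phi^I+ip^I),\qquad F_I=\tfrac12(\chi_I+iq_I).\tag{3.11}$$

Equations (3.10) and (2.5) are the real and imaginary parts of

$$\delta F_I\;\delta Y^I=0 .\tag{3.12}$$

Suppose now that the charges $\Gamma=(p,q)$ can be varied independently in the family. By (2.4), $\mathcal S$, $\phi$ and $\chi$ then depend locally on the charges alone, and not on further parameters such as hypermultiplet scalars. The map $\Gamma\mapsto(Y,F)$ is an embedding, because its imaginary part is $\Gamma/2$. Its image $\Lambda\subset\mathbb C^{2m}$ has real dimension $2m$.

Let $T$ be a tangent space of $\Lambda$. By (3.12) the complex subspace $T+iT$ is isotropic, so its complex dimension is at most $m$. Hence $T=iT$, and $\Lambda$ is a complex Lagrangian submanifold. This step is Hitchin's characterization of special geometry [22].

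After exchanging some electric and magnetic components by a symplectic transformation, if necessary, the $Y^I$ are local coordinates on $\Lambda$. Then

$$F_I=\frac{\partial F}{\partial Y^I}$$

for a holomorphic function $F(Y)$. With (3.11) this gives the stabilization equations (1.1).

Next, $\delta(4\,\mathrm{Im}\,F)=\chi_I\delta p^I+q_I\delta\phi^I$. Comparing with (2.4) and fixing the integration constant in $F$, we find

$$\mathcal S=4\pi\,\mathrm{Im}\,F(Y)-\pi\,q_I\phi^I .\tag{3.13}$$

If no change of frame was needed, (2.3) shows that $4\,\mathrm{Im}\,F=\ell$. So $F$ is determined by the value of the Lagrangian on the horizons.

To recover the notation of [1], put $\Upsilon_0=-64$ and

$$F(Y,\Upsilon)=(\Upsilon/\Upsilon_0)\,F\!\left(Y\sqrt{\Upsilon_0/\Upsilon}\right).$$

At $\Upsilon=\Upsilon_0$ we have $2F=Y^IF_I+2\Upsilon F_\Upsilon$. Equation (3.11) gives

$$2\,\mathrm{Im}(Y^IF_I)-q_I\phi^I=\tfrac12(p^I\chi_I-q_I\phi^I)=p^IF_I-q_IY^I .$$

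Substituting into (3.13) yields (1.2). **Thus (1.1) and (1.2) hold in every theory satisfying (A) and (B).** In general $|Z|^2$ is defined by (1.2) and need not equal the area over $4\pi$, which depends on the choice of field variables.

There is also a formulation that does not refer to a symplectic frame. Put $\sigma=\mathcal S/\pi$, and let $\langle\cdot,\cdot\rangle=\delta q_I\,\delta p^I$ be the symplectic form on charge space. Define $V(\Gamma)=(\phi,\chi)$ and $J=\partial V/\partial\Gamma$.

By (2.4), $V$ is the Hamiltonian vector field of $\sigma$. The Hessian of $\sigma$ is $\sigma''(x,y)=\langle Jx,y\rangle$, and its symmetry gives $\langle Jx,y\rangle=-\langle x,Jy\rangle$. Equation (3.10) says that $\langle Jx,Jy\rangle=\langle x,y\rangle$. It is therefore equivalent to

$$J^2=-1 .\tag{3.14}$$

In particular the Hessian of $\mathcal S/\pi$ is a symplectic matrix and has determinant one.

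## 4 Black Holes in $\mathcal N=2,4,8$ Theories

In this section we solve (3.14) for the theories that arise in string compactifications. With increasing supersymmetry the freedom in $F$ shrinks to a function of one variable and then to a constant.

### 4.1 The Derivative Expansion

Let $L=L_0+\sum_{k\ge2}\alpha^kL_k$, where $L_0$ is ungauged supergravity and $L_k$ has $k+2$ derivatives. Whenever we use this expansion we make one further assumption.

**(C)** The BPS horizons of $L_0$, with charges in an open cone $\mathcal C$, extend locally to formal families of BPS horizons of $L$. Their entropy is $\sigma=\sigma_0+\sum_{k\ge2}\alpha^k\sigma_k$, where $\sigma_k$ is smooth on $\mathcal C$ and homogeneous of degree $2-k$.

The degrees are those of dimensional analysis. Write $V_0$ and $J_0$ for the quantities derived from $\sigma_0$. The entropy (2.3) is stationary with respect to the horizon parameters at fixed charges. So if $L_k$ is the leading correction, then $\sigma_k$ is its contribution to $\ell$ on the uncorrected horizon.

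Suppose two solutions of (3.14) have the same $\sigma_0$ and agree below order $k$. Let $f$ be their difference at order $k$, and define $K$ by $f''(x,y)=\langle Kx,y\rangle$. Then $J_0K+KJ_0=0$, and hence

$$f''(J_0x,J_0y)=-f''(x,y).\tag{4.1}$$

A first consequence is a selection rule. By homogeneity $J_0\Gamma=V_0$, and so $J_0V_0=-\Gamma$. The flow of $V_0$ is therefore the rotation $\Gamma\cos\vartheta+V_0\sin\vartheta$, which acts as $Y\to e^{i\vartheta}Y$.

By (4.1), $f$ is harmonic in the plane of this rotation. For $k>2$ it is homogeneous of degree $2-k\neq0$, so it contains only the modes $e^{\pm i(k-2)\vartheta}$. A leading correction with more than four derivatives that is invariant under this phase rotation thus cannot change the entropy.

For $\mathcal N=4,8$ there is a stronger consequence. Call a four-dimensional real subspace $P$ of charge space *flat* if $P\setminus\{0\}\subset\mathcal C$ and $V_0$ restricts to a linear map of $P$ into itself. This linear map equals $J_0$ on $P$, so it identifies $P$ with $\mathbb C^2$.

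**Lemma.** *Let $f$ satisfy (4.1) and be homogeneous of degree $n\le0$. Then $f$ is constant on $P\setminus\{0\}$ for every flat $P$. It vanishes there if $n<0$.*

*Proof.* By (4.1), $f$ is harmonic on every affine complex line in $P$ that misses the origin. It is bounded there because $n\le0$. By Liouville's theorem it is constant on the line. Any two complex linearly independent points of $P$ lie on such a line, so $f$ is constant on $P\setminus\{0\}$. A constant of negative degree is zero. ∎

### 4.2 Type II Theory on a Calabi–Yau Threefold

When instantons are neglected, the theory is invariant under constant shifts of the $B$-field. On the charges these shifts are generated by

$$H_A=p^0q_A-3D_{ABC}\,p^Bp^C ,$$

where $D_{ABC}=-\frac16C_{ABC}$ is given by the intersection numbers. Assume that the entropy has this invariance. We work on a connected patch where the $Y^I$ are coordinates and $Y^0\ne0$.

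The flow of $H_A$ is linear and symplectic, and it preserves $\sigma$. It therefore commutes with the map $\Gamma\mapsto V$ and preserves $\Lambda$. Since $\Lambda$ is Lagrangian, the holomorphic function $H_A(Y,F)$ is constant on it.

The imaginary part of this constant is $\frac14\,dH_A|_\Gamma(V)$. This vanishes because $H_A$ and $\sigma$ Poisson commute. Thus $Y^0F_A=3D_{ABC}Y^BY^C+d_A$ with real constants $d_A$, and

$$F=D_{ABC}\frac{Y^AY^BY^C}{Y^0}+d_A\frac{Y^A}{Y^0}+G(Y^0).\tag{4.2}$$

This is the function studied in chapter 6 of [1], with $d_A=c_{2A}/24$. There it was chosen on the basis of known chiral couplings. We now see that it is the most general possibility for any local action with the shift symmetry.

The $d_A$-term has degree zero, so only four-derivative couplings contribute to it. All other corrections to the entropy of [4] are contained in the one-variable function $G$.

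### 4.3 Theories with $\mathcal N=4$ Supersymmetry

Here $p$ and $q$ are vectors in $\mathbb R^{6,n}$, and we raise and lower indices with its metric. The BPS cone and the two-derivative entropy are [23]

$$p^2>0,\qquad \Delta=p^2q^2-(p\cdot q)^2>0,\qquad \sigma_0=\sqrt\Delta .$$

For a real function $h$ of $\tau=\tau_1+i\tau_2$ in the upper half plane, define

$$\sigma^h=\underset{\tau}{\mathrm{ext}}\left[\frac{(q+\tau p)\cdot(q+\bar\tau p)}{2\tau_2}+h(\tau,\bar\tau)\right].\tag{4.3}$$

For $h=0$ there is a non-degenerate minimum at $\tau_*=(-p\cdot q+i\sqrt\Delta)/p^2$, with value $\sigma_0$. Hence $\sigma^{\alpha^2h}$ is a well defined formal series. Its terms have the degrees required in (C), and it begins with $\sigma_0+\alpha^2h(\tau_*)$.

Differentiating (4.3) with respect to the charges and to $\tau$ gives the periods and the extremum condition,

$$Y=-\frac{q+\bar\tau p}{2\tau_2},\qquad F_I=-\tau Y_I,\qquad Y\cdot Y=i\,\partial_\tau h .\tag{4.4}$$

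It follows that

$$\delta F_I\,\delta Y^I=-\tfrac12\,\delta\tau\;\delta(Y\cdot Y)=-\tfrac i2\,\partial_\tau\partial_{\bar\tau}h\;\delta\tau\,\delta\bar\tau .\tag{4.5}$$

The map $\tau_*$ is a submersion onto the upper half plane. So $\sigma^{\alpha^2h}$ solves (3.14) exactly when $h$ is harmonic. We now show that there are no other solutions.

At fixed $\tau$, the first equation of (4.4) is a real linear bijection between $\Gamma$ and $Y\in\mathbb C^{6+n}$. The charges in $\mathcal C$ with $\tau_*=\tau$ correspond to

$$Y\cdot Y=0,\qquad Y\cdot\bar Y>0 .\tag{4.6}$$

This set is connected. Indeed, up to scale its points are the positive orthonormal two-frames $(\mathrm{Re}\,Y,\mathrm{Im}\,Y)$, on which $SO_0(6,n)$ acts transitively. On this set $V_0=(2\,\mathrm{Re}\,Y,\,-2\,\mathrm{Re}(\tau Y))$, which is the charge vector that corresponds to $iY$.

Let $N\cong\mathbb R^{4,n}$ be the orthogonal complement of $\mathrm{Re}\,Y$ and $\mathrm{Im}\,Y$. Take $v\in N\otimes\mathbb C$ with $v\cdot v=0$ and $v\cdot\bar v>0$. Every non-zero vector in the complex span of $Y$ and $v$ satisfies (4.6), so this span is flat.

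Such vectors $v$ span $N\otimes\mathbb C$, because every positive vector of $N$ is the real part of one of them. The flat subspaces through $Y$ therefore span $\mathbb CY\oplus(N\otimes\mathbb C)$. This is the whole tangent space of (4.6).

The first correction $\sigma_2$ satisfies (4.1) and has degree zero. By the lemma its derivative vanishes along (4.6), so $\sigma_2=h(\tau_*)$ for some function $h$. Equation (4.5) at order $\alpha^2$ shows that $h$ is harmonic.

Now $\sigma$ and $\sigma^{\alpha^2h}$ both solve (3.14) and agree through order $\alpha^2$. If they differed, their first difference would satisfy (4.1) and have negative degree. Every point of $\mathcal C$ lies in a flat subspace, so this difference vanishes by the lemma. Hence, to all orders,

$$\boxed{\;\mathcal S=\pi\,\underset{\tau}{\mathrm{ext}}\left[\frac{|q+\tau p|^2}{2\tau_2}+\alpha^2h\right],\qquad \partial_\tau\partial_{\bar\tau}h=0\;}\tag{4.7}$$

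The function $h$ is the contribution of the four-derivative Lagrangian to $\ell$ on the two-derivative horizon. Given $h$, the terms with more derivatives have no influence on the entropy.

A Gauss–Bonnet term with a $\tau$-dependent coefficient gives an entropy of the form (4.3) [11]. Equation (4.7) explains why this truncation gives the complete answer.

As a check, take $\alpha^2h=\frac12\mu\tau_2$. Then (4.7) gives $\mathcal S=\pi\sqrt\Delta\,\sqrt{1+\mu/p^2}$. This is the tree level heterotic entropy of [1], with $\mu=-512\,c_1$.

### 4.4 Non-Holomorphic Contributions

The S-duality invariant entropy of [1, 24], together with its equation for the dilaton, has the form (4.3) with

$$h\propto\log\!\left(\tau_2\,|\eta(\tau)|^4\right).$$

Since $\partial_\tau\partial_{\bar\tau}\log\tau_2=-1/(4\tau_2^2)$, the two-form (4.5) does not vanish. This calculation does not depend on the signature of the charge space, so it applies to $\mathcal N=2$ models too.

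Therefore this formula is not the Wald entropy of BPS horizons in any theory satisfying (A) and (B). The term $\log\tau_2$ has been attributed to massless loops in [1, 24]. We conclude that no choice of local invariants can imitate it.

### 4.5 Theories with $\mathcal N=8$ Supersymmetry

The charges form the $\mathbf{56}$ of $E_{7(7)}$. The BPS cone is $I_4>0$, and $\sigma_0=\sqrt{I_4}$ [25]. The group $E_{7(7)}$, together with rescalings, acts transitively on this cone with stabilizer $E_{6(2)}$ [26].

In an $SU(8)$ basis the charge is a complex antisymmetric matrix $Z$ with skew eigenvalues $z_i$. Put $M=\sum_i|z_i|^2=\frac12\mathrm{tr}\,ZZ^\dagger$. The quartic invariant [25] can be written as

$$I_4=M^2-4\sum_{i<j}|z_iz_j|^2+8\,\mathrm{Re}\,\mathrm{Pf}\,Z .$$

The last two terms are quadratic in $Z\wedge Z$ and its conjugate. They vanish, together with their first derivatives, when $Z$ has rank two. At such points $d\sigma_0=dM$.

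The symplectic form is $SU(8)$ invariant, so the Hamiltonian vector field of $M$ is a fixed real multiple of $iZ$. The complex span of $e_1\wedge e_2$ and $e_1\wedge e_3$ consists of matrices of rank two and zero, and it is therefore flat. Since $E_{7(7)}$ maps flat subspaces to flat subspaces, every $\Gamma\in\mathcal C$ lies in one.

Under the stabilizer of $\Gamma$ we have $\mathbf{56}=\mathbf 1+\mathbf 1+(\mathbf{27}+\overline{\mathbf{27}})$, and the last summand is irreducible over $\mathbb R$. The span of the flat subspaces through $\Gamma$ is invariant under the stabilizer. It contains the two singlets $\Gamma$ and $V_0(\Gamma)$, and it has dimension at least four. It is thus the whole charge space.

By the lemma, $\sigma_2$ has vanishing derivative and is constant. The function $\sigma_0+\alpha^2\sigma_2$ solves (3.14), and the lemma removes all higher terms as in section 4.3. To all orders,

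$$\boxed{\;\mathcal S=\pi\sqrt{I_4}+\text{const}\;}\tag{4.8}$$

The constant cannot be excluded, since the topological Gauss–Bonnet term produces one. We have used $E_{7(7)}$ only as a symmetry of $\sigma_0$, and the corrections to the action may break it.

## 5 Summary, Discussion and Outlook

For theories satisfying (A) and (B) we have obtained the following results.

1. On every family of BPS horizons the periods (3.11) satisfy $\delta F_I\,\delta Y^I=0$.
2. If the charges vary independently, the stabilization equations (1.1) and the entropy formula (1.2) hold with a holomorphic function $F$. Equivalently, the Hessian of $\mathcal S/\pi$ is symplectic.
3. If the entropy is invariant under the $B$-field shifts of a Calabi–Yau compactification, then $F$ has the form (4.2).
4. The non-holomorphic S-duality invariant entropy does not arise from a local action.
5. Under assumption (C), the $\mathcal N=4$ entropy is (4.7) and the $\mathcal N=8$ entropy is (4.8), to all orders in derivatives.

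These results have three limitations. First, they concern horizons that preserve $\mathfrak{psu}(1,1|2)$. As in [1], full supersymmetry of the horizon is imposed, and we have not proved that such horizons survive an arbitrary deformation of the action.

Second, for $\mathcal N=2$ we have shown that all local terms together contribute a holomorphic function. We have not shown that this function always equals the topological string free energy.

Third, the Wald entropy does not include loops of massless fields. By (3.14), the failure of the Hessian of a proposed entropy to be symplectic is a quantitative measure of such non-local contributions.

The backgrounds treated in [9, 10] are more general than ours, while their actions are more special. It would be natural to combine the two approaches by applying the descent of section 3 to the index saddles, which preserve fewer supercharges.

## Appendix A: The Diffeomorphism Ghost

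The ghost $\xi$ is odd, so $\iota$ is an even derivation and $e^\iota$ is the substitution $dx^\mu\to dx^\mu+\xi^\mu$. We have $\mathcal L_\xi=[\iota,d]$ and $s\xi^\mu=\xi^\nu\partial_\nu\xi^\mu$.

The derivations $[s,\iota]$ and $[\mathcal L_\xi,\iota]$ act only on $dx^\mu$, where they give $\xi^\nu\partial_\nu\xi^\mu$ and $2\xi^\nu\partial_\nu\xi^\mu$. Both commute with $\iota$. Therefore

$$e^{-\iota}\,s\,e^{\iota}=s+\tfrac12[\mathcal L_\xi,\iota],\qquad e^{-\iota}\,d\,e^{\iota}=d-\mathcal L_\xi-\tfrac12[\mathcal L_\xi,\iota].$$

The sum is $s+d-\mathcal L_\xi$. When $\delta\xi=\delta\lambda=0$, we have $s-\mathcal L_\xi=s_0$ on covariant, Lorentz invariant expressions. This proves (3.5).

## Appendix B: Three-Cocycles of $\mathfrak{psl}(2|2)$

An odd element of $\mathfrak{psl}(2|2)$ is a pair $\gamma=(\gamma_+,\gamma_-)$ of $2\times2$ matrices, the off-diagonal blocks of a supermatrix. The differential is

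$$sc_j=-c_j^2+\mu_j,\qquad s\gamma=-[c,\gamma].$$

Up to signs, which will not matter, $\mu_1$ and $\mu_2$ are the traceless parts of $\gamma_+\gamma_-$ and $\gamma_-\gamma_+$. By cyclicity of the trace,

$$\mathrm{tr}\,\mu_1^2=\mathrm{tr}\,\mu_2^2=\mathrm{tr}(\gamma_+\gamma_-)^2-\tfrac12\left(\mathrm{tr}\,\gamma_+\gamma_-\right)^2 .\tag{B.1}$$

This polynomial is not zero, as one sees by taking $\gamma_+=1$ and $\gamma_-=\mathrm{diag}(1,-1)$.

Let $\nu_j(\gamma)$ be an equivariant quadratic function with values in the $j$-th copy of $\mathfrak{sl}(2)$. Then $s\nu_j=-[c_j,\nu_j]$, and

$$s\,\mathrm{tr}(c_j\nu_j)=\mathrm{tr}(\mu_j\nu_j)+\mathrm{tr}(c_j^2\nu_j),\qquad s\,\mathrm{tr}\,c_j^3=3\,\mathrm{tr}(c_j^2\mu_j).$$

In particular $T_j=\mathrm{tr}\left(c_j\mu_j-\frac13c_j^3\right)$ satisfies $sT_j=\mathrm{tr}\,\mu_j^2$.

An invariant three-cochain is even in $\gamma$, because the center of either $SU(2)$ acts on $\gamma$ as $-1$. Its part cubic in $c$ is a combination of $\mathrm{tr}\,c_1^3$ and $\mathrm{tr}\,c_2^3$. It can therefore be written as

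$$\bar w=\sum_{j=1}^2\left(k_jT_j+\mathrm{tr}(c_j\nu_j)\right),$$

and its differential is

$$s\bar w=\sum_{j=1}^2\left(k_j\,\mathrm{tr}\,\mu_j^2+\mathrm{tr}(\mu_j\nu_j)+\mathrm{tr}(c_j^2\nu_j)\right).$$

Suppose that $s\bar w=0$. The three independent entries of $c_j^2$ are linearly independent cochains, so the terms containing $c$ force $\nu_1=\nu_2=0$. The remaining terms and (B.1) give $k_1+k_2=0$. Hence $\bar w|_{\gamma=0}$ is a multiple of $\mathrm{tr}\,c_1^3-\mathrm{tr}\,c_2^3$, as used in section 3.3.
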